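\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[2]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\noi}{\noindent}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\al}{\alpha}
\newcommand{\dl}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\ld}{\lambda}
\newcommand{\Ld}{\Lambda}
\newcommand{\s}{\sigma}
\newcommand{\wt}{\widetilde}
\newcommand{\cj}{\overline}
\newcommand{\dx}{\partial_x}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
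\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\RE}{Re}

\begin{document}

\title[Non-uniqueness of white noise solutions]
{\bf Non-uniqueness of white noise solutions for a coupled KdV system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the periodic Majda-Biello system with mean 0 white noise as initial data.
First, we construct global solutions which preserve the white noise, for every dispersion coefficient $\al \ne 0$.
Then, we show that if $\al = 1 - \frac{3}{\tau+1}$ for a large integer $\tau$,
such solutions are not determined by their initial data.
Uniqueness fails for almost every datum, and it also fails in law.
The cause is an infinite chain of nearly resonant triads coming from a Pell equation.
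We use this chain to build a bounded observable whose time derivative violates the chain rule.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the Majda-Biello system \cite{MB}:
\begin{equation} \label{MB}
\begin{cases}
u_t + u_{xxx} + v v_x = 0\\
v_t + \al v_{xxx} + (uv)_x = 0,
\end{cases}
\end{equation}
where $\al \neq 0$ and $u, v$ are real-valued functions of mean 0 on $\T = \R/2\pi\Z$.
This is a Hamiltonian system of two KdV equations, and it conserves $\int (u^2 + v^2)\,dx$.
Hence, it formally preserves the mean 0 white noise $\mu$, namely the law of
\[
(u_0, v_0) = \Big( \sum_{n \ne 0} g_n e^{inx}, \sum_{n \ne 0} g'_n e^{inx} \Big).
\]
Here $g_n, g_n'$, $n \geq 1$, are independent standard complex Gaussians,
$g_{-n} = \cj{g_n}$ and $g'_{-n} = \cj{g'_n}$.
We ask whether white noise data determine the evolution.
We show that they do not, for a sequence of values of $\al$ tending to 1.

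\medskip

Let us recall the earlier results.
Quastel-Valk\'o \cite{QV} proved that the periodic KdV flow preserves the white noise, by means of complete integrability.
Oh \cite{OH1} gave a second proof, based on a fixed point argument and Bourgain's method \cite{BO},
and pointed to non-integrable coupled KdV systems as the setting where such a proof is needed.
White noise dynamics have since been constructed for KdV on the line by Killip-Murphy-Visan \cite{KMV},
for the fourth order NLS by Oh-Tzvetkov-Wang \cite{OTW},
and for the cubic NLS in the recent preprint \cite{DEYA}.
In all these works the solution is a function of the initial data.

The argument of \cite{OH1} rests on the absence of three-wave resonances.
For $\al \in (0,4] \setminus \{1\}$, the system \eqref{MB} is resonant,
and its well-posedness theory depends on Diophantine properties of $\al$ \cite{OH2}.
Under suitable Diophantine conditions, the Gibbs measure is invariant \cite{OH3}.
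The white noise is one derivative rougher.

When no flow is available, an invariant measure can still be used to produce weak solutions.
See Albeverio-Cruzeiro \cite{AC}, Flandoli \cite{FL}, Burq-Thomann-Tzvetkov \cite{BTT},
Ammari-Farhat-Sohinger \cite{AFS}, and, for shell models, Bessaih-Ferrario \cite{BF}.
These constructions leave uniqueness open.
We are not aware of an earlier Hamiltonian PDE for which solutions with an invariant Gaussian law were shown not to be determined by their data.

\medskip

Let $P_\Ld$ be the projection onto the frequencies $|n| \le \Ld$.
A {\it white noise solution} of \eqref{MB} is a random process $U = (u,v)$,
with paths in $C([0,\infty); H^s \times H^s)$ for all $s < -\frac12$,
such that for each $t$ the law of $U(t)$ is $\mu$ and, almost surely in $\cD'(\T)$,
\begin{equation} \label{weak}
\begin{aligned}
u(t) - u(0) + \int_0^t u_{xxx}\, dt' &= - \lim_{\Ld \to \infty} \frac12 \int_0^t \dx (P_\Ld v)^2\, dt', \\
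v(t) - v(0) + \al \int_0^t v_{xxx}\, dt' &= - \lim_{\Ld \to \infty} \int_0^t \dx (P_\Ld u\, P_\Ld v)\, dt'.
\end{aligned}
\end{equation}

\begin{maintheorem} \label{THM:exist}
For every $\al \ne 0$, the system \eqref{MB} has a white noise solution.
\end{maintheorem}

Our main result is the following.

\begin{maintheorem} \label{THM:main}
There exists $\tau_0$ with the following property.
Let $\tau \ge \tau_0$ be an integer and
\begin{equation} \label{alpha}
\al = 1 - \frac{3}{\tau+1}.
\end{equation}
Then, \eqref{MB} has a white noise solution whose conditional law given $U(0) = U_0$ is not a point mass,
for $\mu$-almost every $U_0$.
In particular, almost every initial datum has at least two global solutions.
Moreover, there are white noise solutions with different laws.
\end{maintheorem}

Let $\rho + \rho^{-1} = \tau$, $\rho > 1$.
Under \eqref{alpha}, the solutions of a Pell equation give an infinite chain of triads at frequencies $\sim \rho^j$,
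in which consecutive triads share one mode.
The $j$th triad cannot be removed by a normal form, and it acts on the time scale $\rho^{-j}$.
These times are summable, so an influence may arrive from infinite frequency in finite time.

To show that it does, we construct a bounded function $h$ on the phase space
whose weak derivative $g$ along the equation satisfies $\E[hg] < 0$.
If the data determined the solution, we would have $\E[hg] \geq 0$ (Proposition \ref{PROP:crit}).
The function $h$ is a series.
Its $j$th term cancels an error at the $j$th level of the chain and creates new errors at higher levels.
The errors grow roughly like $\rho^{j/2}$ but tend to 0 weakly,
while the terms of the series decay roughly like $\rho^{-j/2}$.
There are two obstacles.
The chain has infinitely many conserved quantities, and the cancellation degenerates for some of their values.
Also, the chain is coupled to all the other Fourier modes.

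The link between uniqueness and the chain rule goes back to Aizenman \cite{AIZ} and DiPerna-Lions \cite{DL}.
Sending an error to infinite frequency is the idea of Christ \cite{CH} and of convex integration \cite{DS}.
Here it is applied to the linear Liouville equation,
where it resembles the limit circle case for Jacobi matrices \cite{BER}.
We also use commutators in the manner of H\"ormander \cite{HOR},
normal forms as in Babin-Ilyin-Titi \cite{BIT} and Guo-Simon-Titi \cite{GST},
and Wiener chaos estimates of the type in Gubinelli-Perkowski \cite{GP}.

\begin{remark} \rm
The first solution in Theorem \ref{THM:main} satisfies more than \eqref{weak}.
It is H\"older continuous in time, and it obeys the identities obtained from \eqref{MB}
by the infinite normal form reduction of Section 3.
We also note that for \eqref{alpha} the resonance ratios are quadratic irrationals.
Hence, by \cite{OH3}, the same equation has a global flow preserving its Gibbs measure.
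\end{remark}

\begin{remark} \rm
We do not compute $\tau_0$.
The values $\al = 0.960$ and $0.980$, quoted in \cite{OH3} for equatorial Rossby waves,
are of the form \eqref{alpha} with $\tau = 74$ and $149$, but we do not claim that these are large enough.
We do not decide uniqueness for other $\al$, nor whether the Galerkin approximations converge.
\end{remark}

The rest of the paper is arranged as follows.
Section 2 fixes the notation.
In Section 3, we set up the normal form, prove Theorem \ref{THM:exist}, and give a criterion for non-uniqueness.
In Section 4, we isolate the resonant chain and construct the series.
Theorem \ref{THM:main} is proved in Section 5.

\section{Notation}

A {\it mode} $p$ is a component ($u$ or $v$) together with a frequency $n_p \in \Z \setminus \{0\}$.
We write $z_p$ for the Fourier coefficient, so that $z_{-p} = \cj{z_p}$.
We put $\omega_p = n_p^3$ for a $u$-mode and $\omega_p = \al n_p^3$ for a $v$-mode.
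A {\it triad} consists of one $u$-mode and two $v$-modes whose frequencies add up to 0.
Its {\it size} is the largest modulus of these frequencies.
An ordered pair $(q,r)$ is a {\it splitting} of $p$ if $-p, q, r$ form a triad.
Its resonance function is $\Omega(p;q,r) = \omega_q + \omega_r - \omega_p$.
Then, \eqref{MB} reads
\[
\dot z_p = i \omega_p z_p - \frac{i n_p}{2} \sum_{(q,r)} z_q z_r,
\]
summed over the splittings of $p$.
We denote by $\mathcal N_p^\Ld$ the nonlinear term restricted to triads of size at most $\Ld$.

With $\partial_p = \partial/\partial z_p$, let
\[
\cL_0 = \sum_p i \omega_p z_p \partial_p, \qquad
A_\cT = -\frac i2 \sum_p n_p \sum_{(q,r)} z_q z_r \partial_p,
\]
where the inner sum is restricted to the triads in a set $\cT$.
Sets of triads are always invariant under a change of sign of all frequencies.
For finite $\cT$, the vector fields $\cL_0$ and $A_\cT$ are divergence free and conserve the $L^2$ norm.
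Thus they are skew-symmetric on polynomials in $L^2(\mu)$.

The symbols $\E$ and $\|\cdot\|$ refer to $\mu$ and $L^2(\mu)$, unless a process or another norm is indicated.
We write $X = \cO(a)$ if $\|X\|_{L^\kappa(\mu)} \lesssim_\kappa a$ for every $\kappa < \infty$.
We use hypercontractivity freely:
$\|F\|_{L^\kappa} \le (\kappa - 1)^{d/2} \|F\|$ for $\kappa \geq 2$ and polynomials $F$ of degree at most $d$.
Implicit constants may depend on $\al$,
except in Subsections 4.2 and 4.3 where their dependence is stated.

\section{Normal Forms and White Noise Solutions}

\subsection{An infinite normal form}

The nonlinear term is not square integrable under $\mu$.
We therefore replace the Fourier coefficients by nearby variables whose time derivatives have all moments.

\begin{lemma} \label{LEM:count}
Let $\al \ne 0$ and let $p$ be a mode.

\noi
\textup{(i)} For $\xi \in \R$ and $\g \ge |n_p|$,
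the number of splittings of $p$ with $|\Omega - \xi| \le \g$ is $\lesssim (\g/|n_p|)^{\frac12}$.

\noi
\textup{(ii)} A splitting of size $M \ge C|n_p|$ satisfies $|\Omega| \gtrsim |n_p| M^2$.
\end{lemma}

\begin{proof}
We have $\Omega = n_p^3 P(x)$, where $x n_p$ is one of the two outgoing frequencies and
\begin{equation} \label{P}
P(x) = \al x^3 + \al(1-x)^3 - 1 \quad \text{or} \quad P(x) = x^3 + \al (1-x)^3 - \al,
\end{equation}
according as $p$ is a $u$-mode or a $v$-mode.
The degree of $P$ is 2 or 3, which gives (ii).
Since $P'$ has no multiple real zero,
a set $\{|P - \xi| \le \dl\}$ consists of at most three intervals of length $\lesssim \dl^{1/2}$.
This gives (i).
\end{proof}

Fix $\omega_* \in \R$.
Let $\Omega$ also denote the operator which multiplies the Wick monomial $:\! z_{p_1} \cdots z_{p_d}\!:$
by $\sum_i \omega_{p_i} - \omega_*$.
Thus $\cL_0 = i \Omega + i\omega_*$.
Let $\Pi_\g$ be the orthogonal projection onto $\{|\Omega| \le \g\}$.

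\begin{lemma} \label{LEM:fock}
Let $F$ be a polynomial of degree at most $d$ in the modes with $|n_p| \le M$.
For any finite $\cT$ and $\g, \g' \ge M$, we have
\[ \|\Pi_{\g'} A_\cT \Pi_\g F\| \lesssim (d+1)^{\frac32} M^{\frac34} (\g + \g')^{\frac14} \|F\|. \]
\end{lemma}

\begin{proof}
Multiplication by $z_q$ equals $\partial_q^* + \partial_{-q}$.
The part of $A_\cT$ with three derivatives vanishes on symmetrization, since the frequencies of a triad add up to 0.
Hence $A_\cT = A^+ - (A^+)^*$, where $A^+ = -\frac i2 \sum n_p \partial_q^* \partial_r^* \partial_p$.
If $F$ lies in the $d$th chaos and has the symmetric kernel $f$,
then $A^+F$ has the kernel $-\frac i2 d\, n_p f(p, p_2, \dots, p_d)$ in the variables $(q, r, p_2, \dots, p_d)$.
Here $p$ is determined by $(q,r)$.
The two projections force $|\Omega(p;q,r)| \le \g + \g'$.
By Lemma \ref{LEM:count} (i), we obtain
\[ \|\Pi_{\g'} A^+ \Pi_\g F\|^2 \lesssim (d+1)^3 \sup_{|n_p| \le M} |n_p|^{\frac32} (\g+\g')^{\frac12} \|F\|^2. \]
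Only triads of size at most $2M$ contribute to $(A^+)^* F$, so this term is estimated by duality.
\end{proof}

Let $F_0$ be a polynomial of degree at most 2 in the modes with $|n_p| \le M_0$,
such that $\cL_0 F_0 = i \omega_* F_0$.
Let $\cS$ be a set of triads, which we wish to keep.
We assume that those members of $\cS$ which contain a mode of $F_0$ have size at most $2M_0$.

Consider the finite sequences $\bM = (M_1, \dots, M_k)$ with $M_i/M_{i-1} \in \{2, 4, 8, \dots\}$.
Let $\bM'$ be $\bM$ without its last entry, and $F_\emptyset = F_0$.
Let $\cT(\bM)$ be the set of triads of size at most $M_k$ if $M_k = 2M_{k-1}$,
and of size in $(M_k/2, M_k]$ otherwise.
For $k = 1$, we remove $\cS$ from $\cT(\bM)$.
Define recursively
\[
G_\bM = A_{\cT(\bM)} F_{\bM'}, \qquad
R_\bM = \ind_{k \ge 2}\, \Pi_{M_k^{7/4}} G_\bM, \qquad
F_\bM = i\, \Omega^{-1} (G_\bM - R_\bM).
\]
Then $F_\bM$ has degree at most $k+2$ and involves only frequencies $|n| \le M_k$.
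Set
\begin{equation} \label{Y}
Y = F_0 + \sum_\bM F_\bM, \qquad
\cL Y = i \omega_* Y + A_\cS F_0 + \sum_\bM R_\bM,
\end{equation}
and $\|F_\bM\|_* = \|(M_k^{7/4} + |\Omega|)^{1/2} F_\bM\|$.

For real functions $\varphi$ of the real and imaginary parts of finitely many variables $Y$,
we define $\cL \varphi$ by the chain rule.
We always take $\varphi$ smooth and bounded, with derivatives of polynomial growth.

\begin{proposition} \label{PROP:NF}
Suppose that $F_{(M_1)}$ is well defined and $\|F_{(M_1)}\|_* \le K (M_0/M_1)^{\frac12}$ for all $M_1$.
Then, for $\Ld \ge M_0$,
\[
\sum_{M_k \ge \Ld} F_\bM = \cO(K \Ld^{-\frac78}), \qquad
\sum_{k = 2} R_\bM = \cO(K M_0^{\frac5{16}}), \qquad
\sum_{k \ge 3} R_\bM = \cO(K M_0^{-\frac14}).
\]
Moreover, $\E[\cL \varphi] = 0$ for every function $\varphi$ of finitely many such variables.
\end{proposition}

\begin{proof}
Let $k \ge 2$ and $\g_k = M_k^{7/4}$.
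Decompose $F_{\bM'}$ and $G_\bM$ dyadically in $|\Omega|$,
starting from $\g_{k-1}$ and $\g_k$ respectively.
By Lemma \ref{LEM:fock},
\begin{equation} \label{rec1}
\|F_\bM\|_* \lesssim k^{\frac32} M_{k-1}^{\frac34} \g_{k-1}^{-\frac12} \g_k^{-\frac14} \|F_{\bM'}\|_*
= k^{\frac32} M_{k-1}^{-\frac18} M_k^{-\frac7{16}} \|F_{\bM'}\|_*.
\end{equation}
If $M_k/M_{k-1}$ is larger than a suitable constant, then only $A^+$ acts on $F_{\bM'}$.
By Lemma \ref{LEM:count} (ii), it shifts $\Omega$ by at least $2\g_k$.
In this case only the part of $F_{\bM'}$ with $|\Omega| \ge \g_k$ contributes to $R_\bM$.
Otherwise $\g_{k-1} \sim \g_k$.
In both cases,
\begin{equation} \label{rec2}
\|R_\bM\| \lesssim k^{\frac32} M_{k-1}^{\frac34} M_k^{-\frac7{16}} \|F_{\bM'}\|_*.
\end{equation}

Since $M_i \ge 2^i M_0$, the gains in \eqref{rec1} multiply to $2^{-ck^2}$.
This absorbs the powers of $k!$ and the constants from hypercontractivity.
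Thus $\sum_\bM C^k \|F_\bM\|_* \lesssim_C K$ for every $C$,
and the first estimate follows from $\|F_\bM\| \le M_k^{-7/8} \|F_\bM\|_*$.
Summing \eqref{rec2} in $M_k$ gives $M_{k-1}^{5/16} \|F_{\bM'}\|_*$, which proves the second estimate.
For $k \ge 3$, we apply \eqref{rec1} once more and sum in $M_{k-1}$.
This leaves a factor $M_{k-2}^{-1/4}$ and proves the third.

Now repeat the construction using only the triads of size at most $\Ld$.
The recursion terminates, since $|\Omega| \lesssim k \Ld^3$ while $\g_k$ grows exponentially.
We obtain a polynomial, and the two sums in \eqref{Y} telescope to give its derivative along the truncated vector field.
The above bounds are uniform in $\Ld$, and the terms with $M_k \le \Ld$ are unchanged.
So the polynomial and its derivative converge to $Y$ and $\cL Y$ in every $L^\kappa$.
Since the truncated vector field preserves $\mu$, we get $\E[\cL\varphi] = 0$.
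\end{proof}

\subsection{Construction of solutions}

Let $\Ld \ge C|n_p|$ be an integer.
Take $F_0 = z_p$, $M_0 = \Ld/2$, and let $\cS$ consist of all triads of size at most $\Ld$.
By Lemma \ref{LEM:count} (ii), we have $\|F_{(M_1)}\|_*^2 \lesssim |n_p|/M_1$.
Proposition \ref{PROP:NF} gives a variable $y_p^\Ld$ with
\begin{equation} \label{yp}
y_p^\Ld = z_p + \cO(\Ld^{-\frac78}), \qquad
\cL y_p^\Ld = i \omega_p y_p^\Ld + \mathcal N_p^\Ld(z) + \cO(|n_p|^{\frac12} \Ld^{-\frac3{16}}).
\end{equation}

Fix a countable family $\cY$ of variables as in Proposition \ref{PROP:NF} which contains all the $y_p^\Ld$.
Let $\cC$ be the corresponding algebra of functions $\varphi$.
We call a white noise solution $z(t)$ {\it regular} if, for all $Y \in \cY$ and $t \geq 0$,
\begin{equation} \label{regular}
Y(z(t)) - Y(z(0)) = \int_0^t (\cL Y)(z(t'))\, dt' \quad \text{a.s.}
\end{equation}
The same identity then holds for $\varphi \in \cC$.

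We recall the superposition principle.

\begin{theorem}[Ambrosio-Trevisan \cite{AT}, Theorem 7.1] \label{THM:AT}
Let $c = (c^i)$ be a Borel vector field on $\R^\infty$.
Let $\nu_t$, $0 \le t \le 1$, be a weakly continuous family of probability measures on $\R^\infty$
with $\int_0^1 \int |c^i|\, d\nu_t\, dt < \infty$ for each $i$.
Suppose that $\frac{d}{dt} \int \varphi\, d\nu_t = \int c \cdot \nabla \varphi\, d\nu_t$
for all smooth cylindrical $\varphi$.
Then, there is a probability measure on $C([0,1]; \R^\infty)$ with marginals $\nu_t$,
concentrated on curves with absolutely continuous coordinates which solve $\dot\g = c(\g)$.
\end{theorem}

\begin{lemma} \label{LEM:super}
Let $w_t$, $0 \le t \le 1$, be uniformly bounded probability densities, continuous in $t$ with values in $L^1(\mu)$.
Suppose that $\frac{d}{dt} \E[w_t \varphi] = \E[w_t \cL \varphi]$ for all $\varphi \in \cC$.
Then, there is a process $z(t)$ with laws $w_t \mu$ which satisfies \eqref{weak} and \eqref{regular},
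and whose paths are H\"older continuous in $H^s \times H^s$ for all $s < -\frac12$.
\end{lemma}

\begin{proof}
By \eqref{yp}, $z$ is a.s.\ a Borel function of $(Y)_{Y \in \cY}$.
We apply Theorem \ref{THM:AT} in these coordinates, with $c = (\cL Y)_{Y \in \cY}$.
This gives a process with laws $w_t\mu$ which satisfies \eqref{regular}.
By \eqref{yp}, all moments of $z_p(t) - z_p(t')$ are $\lesssim \Ld^{-7/8} + |t-t'| \Ld^3$ for $\Ld \geq C|n_p|$,
and hence $\lesssim |n_p|^3 |t - t'|^{1/5}$.
They are also $\lesssim 1$.
Interpolation and Kolmogorov's criterion give a H\"older continuous version.
Again by \eqref{yp}, all moments of
\[ z_p(t) - z_p(0) - \int_0^t \big( i\omega_p z_p + \mathcal N_p^\Ld(z) \big)\, dt' \]
are $\lesssim |n_p|^3 \Ld^{-3/16}$.
The remaining modes, with $|n_p| > \Ld/C$, are negligible in $H^{-10}$.
Then \eqref{weak} follows from the Borel-Cantelli lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:exist}]
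Lemma \ref{LEM:super} with $w_t = 1$ gives a regular solution on $[0,1]$.
A regular solution on $[0,t]$ can be continued by any other regular solution,
using the conditional law of the latter given its initial value.
Doing so repeatedly, we obtain a regular solution on $[0, \infty)$.
\end{proof}

\subsection{A criterion for non-uniqueness}

We say that a real function $h \in L^\infty(\mu)$ has the {\it weak derivative} $g \in L^1(\mu)$ if
$\E[h\, \cL\varphi] = -\E[g \varphi]$ for all $\varphi \in \cC$.
For the law $\PP$ of a regular solution on $[0,\infty)$,
let $\cU(\PP)$ be the set of initial data for which the conditional law of the path is a point mass.

\begin{proposition} \label{PROP:crit}
There is a regular solution $\PP^*$ such that, with $\cU = \cU(\PP^*)$,
\[ \E[\ind_\cU\, h\, g] \ge 0 \]
whenever $h$ has the weak derivative $g$.
\end{proposition}

\begin{proof}
Countable mixtures of regular solutions are regular.
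Mixing a minimizing sequence, we find $\PP^*$ which minimizes $\mu(\cU(\PP))$.
By minimality, every regular solution starting from a.e.\ $z \in \cU$ follows the same path $\Phi_t(z)$.
Restarting with $\PP^*$ at time $t$, we see that $\Phi_t(z) \in \cU$ for a.e.\ $z \in \cU$.
Since $z(0)$ and $z(t)$ have the same law, every regular solution satisfies
\begin{equation} \label{invU}
\ind_\cU(z(t)) = \ind_\cU(z(0)) \quad \text{a.s.}
\end{equation}

Fix $\beta > 0$.
Let $G \in L^\infty$ annihilate $(\beta - \cL)\cC$.
For small $c > 0$, the densities $w_t^\pm = 1 \pm c\, e^{\beta t} G$ satisfy the hypothesis of Lemma \ref{LEM:super}.
The average of the two resulting processes is a regular solution on $[0,1]$, which we may continue.
By \eqref{invU}, $\Phi_1$ maps $\ind_\cU w_0^\pm \mu$ to $\ind_\cU w_1^\pm \mu$.
Thus it maps $\ind_\cU G \mu$ to $e^\beta \ind_\cU G \mu$.
A push-forward cannot increase the total variation, so $G = 0$ on $\cU$.

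By the Hahn-Banach theorem, there are $\varphi_n \in \cC$ with
$(\beta - \cL) \varphi_n \to \beta \ind_\cU h$ in $L^1$.
Integrating along $\PP^*$, we find that $\varphi_n$ converges in $L^1$ to
\[ \psi(z) = \E^*\Big[ \beta \int_0^\infty e^{-\beta t} (\ind_\cU h)(z(t))\, dt \,\Big|\, z(0) = z \Big]. \]
Hence $\cL \varphi_n \to \beta(\psi - \ind_\cU h)$ in $L^1$.
Note that $|\psi| \le \|h\|_{L^\infty}$.
We compose $\varphi_n$ with a smooth bounded function equal to the identity near
$[-\|h\|_{L^\infty}, \|h\|_{L^\infty}]$.
This does not change the two limits, and it makes $\varphi_n$ uniformly bounded.
Therefore,
\[ \E[g \psi] = \beta\, \E[h (\ind_\cU h - \psi)] \ge 0, \]
since $\psi = 0$ off $\cU$ by \eqref{invU} and $\|\psi\| \le \|\ind_\cU h\|$.
The paths are continuous and have the marginals $\mu$,
so $\psi \to \ind_\cU h$ in $L^2$ as $\beta \to \infty$.
The claim follows by dominated convergence.
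\end{proof}

\section{The Resonant Chain}

From now on, $\al$ is given by \eqref{alpha} with an integer $\tau \ge 5$.
We set $\rho + \rho^{-1} = \tau$ with $\rho > 4$, and $\eps = \rho^{-1}$.
Note that $\rho$ is a quadratic unit, with Galois conjugate $\eps$.

\subsection{Separating the chain from the other modes}

Let $\nu_l = (\rho^l - \eps^l)/(\rho - \eps) \in \Z$.
Then $\nu_l^2 - \tau \nu_l \nu_{l-1} + \nu_{l-1}^2 = 1$, and hence
\begin{equation} \label{pell}
(\nu_l - \nu_{l-1})^3 + \al \nu_{l-1}^3 - \al \nu_l^3 = (1 - \al)(\nu_l - \nu_{l-1}).
\end{equation}
The {\it chain modes} are $a_l = \widehat v(\nu_l)$, $b_l = \widehat u(\nu_l - \nu_{l-1})$ and their conjugates.
The {\it chain triads} are those of the monomials $a_{l-1} b_l \cj{a_l}$ and their conjugates.
Let $\cS$ be the set of chain triads.
Then,
\begin{equation} \label{chain}
A_\cS a_l = -i \nu_l \big(a_{l-1} b_l + a_{l+1} \cj{b_{l+1}}\big), \qquad
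A_\cS b_l = -i (\nu_l - \nu_{l-1})\, a_l \cj{a_{l-1}}.
\end{equation}
It follows that $A_\cS \mathsf Q_l = 0$, where
\[
\mathsf Q_l = |a_l|^2 + \frac{\nu_l}{\nu_l - \nu_{l-1}} |b_l|^2 - \frac{\nu_l}{\nu_{l+1} - \nu_l} |b_{l+1}|^2.
\]

\begin{lemma} \label{LEM:chainNF}
For large $l$, Proposition \ref{PROP:NF} applies to $F_0 = a_l, b_l, \mathsf Q_l$, with this $\cS$ and $M_0 = C\nu_l$.
The resulting variables $Y = \wt a_l, \wt b_l, \wt Q_l$ have the following properties.

\noi
\textup{(i)} $Y - F_0 = \cO(\nu_l^{-4/5})$.
For every $\Ld \geq 1$, $Y - F_0$ is a function of the modes with $|n_p| \le \Ld$ up to an error $\cO(\Ld^{-4/5})$.

\noi
\textup{(ii)} $\cL Y = i\omega_* Y + A_\cS F_0 + \cO(\nu_l^{1/3})$.

\noi
\textup{(iii)} $\cL \wt Q_l = \cO(\nu_l^{-1/20})$.
\end{lemma}

\begin{proof}
Write $n = \nu_l$.
The zeros of the polynomials \eqref{P} are now simple.
They correspond to the outgoing $v$-frequencies $n_p, \rho n_p, \eps n_p$ for a $v$-mode,
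and $\frac{\rho}{\rho-1} n_p, -\frac{1}{\rho - 1} n_p$ for a $u$-mode.
Thus, for every mode $p$,
\begin{equation} \label{roots}
|\Omega(p;q,r)| \gtrsim n_p^2 \cdot (\text{distance of the outgoing $v$-frequency to these values}).
\end{equation}
For a chain mode $p$ of $F_0$, each of these values is within $O(n^{-1})$ of an integer.
That integer gives either a chain triad or a {\it degenerate} triad, whose $u$-frequency is 0 and which is absent from the equation.
Hence every splitting of $p$ outside $\cS$ has $|\Omega| \gtrsim n^2$,
and there are $\lesssim k$ splittings with $|\Omega| \le k n^2$.
Together with Lemma \ref{LEM:count} (ii), this gives the hypothesis of Proposition \ref{PROP:NF} with $K \lesssim (\log n)^{1/2}$.
Then (i) and (ii) follow.

For (iii), it remains to estimate $R = \sum_{M_1, M_2} R_{(M_1, M_2)}$.
The reflection $z_p \mapsto z_{-p}$ anticommutes with $\cL_0$ and $A_\cT$, and it fixes $\mathsf Q_l$.
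So $R$ is odd under it.
Every monomial of $R$ has total frequency 0 and an even number of $v$-modes.
Therefore $R$ has no quadratic part, and it contains no {\it paired} monomial $:\! z_q z_{-q} z_r z_{-r} \!:$.

A quartic term of $R$ arises in two stages.
First, a mode $p$ of $\mathsf Q_l$ splits outside $\cS$, with resonance function $\Omega_1$.
This produces a monomial $z_{-p} z_q z_r$.
Then one of its three modes, $\s$, splits with resonance function $\Omega_2$.
The coefficient is $O(n |n_\s| / |\Omega_1|)$, and each monomial arises in boundedly many ways.

By Lemma \ref{LEM:count} (ii), we have $M_1^2 \lesssim |\Omega_1|$.
If $M_2 \gg M_1$, then $|\Omega_2| \gtrsim M_2^2$ while $|\Omega_1 + \Omega_2| \le M_2^{7/4}$.
So $M_2^2 \lesssim |\Omega_1|$ in all cases, and
\begin{equation} \label{quartic}
\|R\|^2 \lesssim \sum_{\text{unpaired}} \frac{n^2 n_\s^2}{\Omega_1^2}\,
\ind_{|\Omega_1 + \Omega_2| \lesssim |\Omega_1|^{7/8}}.
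\end{equation}
Let $|\Omega_1| \sim k n^2$ with $k$ dyadic.
There are $\lesssim \min(k, (nk)^{1/2})$ first splittings, and $n_\s^2 \lesssim n^2 + kn$.
If $|\Omega_1| \ll |n_\s|^3$, the second splitting lies near a simple zero of $P$,
and there are $\lesssim 1 + |\Omega_1|^{7/8} n_\s^{-2}$ choices for it.
Otherwise we use Lemma \ref{LEM:count} (i).
In both cases,
\[ n_\s^2 \cdot \#\{\text{second splittings}\} \lesssim n_\s^2 + |\Omega_1|^{\frac{15}{16}}. \]

\noi
$\bullet$ {\bf Case (1):} $k \ge n^{1/10}$ or $|n_\s| \le n^{1/2}$.
A given $k$ contributes at most a constant times
$k^{-1} + (nk)^{-1/2} + n^{-1/8} k^{-1/16}$ to \eqref{quartic}.
If $|n_\s| \le n^{1/2}$, the first term improves to $(nk)^{-1}$.
The total is $\lesssim n^{-1/10}$.

\smallskip
\noi
$\bullet$ {\bf Case (2):} $k < n^{1/10}$ and $|n_\s| > n^{1/2}$.
We show that there are no such terms.
By \eqref{roots}, the first triad comes from a chain or degenerate triad by shifting its frequencies by $O(k)$.
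The mode $p$ is not shifted, and the other two modes are.
So $\s$ is within $O(k)$ of a chain mode $a_{l'}$ or $b_{l'}$, or its conjugate.
Since $|\Omega_2| \lesssim kn^2$, the second triad is also an $O(k)$ shift of a chain or degenerate triad through this mode.

Let $\kappa_1, \dots, \kappa_4$ be the shifts of the four modes of the quartic monomial, so that $\sum \kappa_i = 0$.
By \eqref{pell} and Taylor's formula,
\[ \Omega_1 + \Omega_2 = 3\al \nu_{l'}^2 \sum_i c_i \kappa_i + O(nk^2), \]
where the $c_i \in \Z[\rho]$ are the normalized group velocities.
If $\sum c_i \kappa_i \ne 0$, its product with its conjugate is a nonzero integer, so its modulus is $\gtrsim k^{-1}$.
Then $|\Omega_1 + \Omega_2| \gtrsim n^{1.9} \gg |\Omega_1|^{7/8}$, which is excluded.
Thus $\sum c_i \kappa_i = 0$.

If $\s$ is a $u$-mode, there is one type of triad through it, and its other two modes have the velocities $(1, \eps^2)$.
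If $\s$ is a $v$-mode, there are three types, with the velocities
\begin{equation} \label{vel}
(\eps^2, (\tau+1)\eps), \qquad (\rho^2, (\tau+1)\rho), \qquad (1, 0).
\end{equation}
If the two triads are of the same type, they are opposite before shifting.
The two relations $\sum \kappa_i = \sum c_i \kappa_i = 0$ then force the monomial to be paired.

Suppose that the types differ.
Represent $c \in \Z[\rho]$ by the point $(x,y) = (c, \text{conjugate of } c)$.
The three pairs in \eqref{vel} span the lines
\[ y - \rho x = \rho^2 - \eps, \qquad x - \rho y = \rho^2 - \eps, \qquad x = y. \]
No two of them are parallel, and none contains any of the four points belonging to the other two.
Indeed, for the first two lines the left side is $\le 0$ at those points.
If $\s = -p$, the shifts cancel within each triad, and $\sum c_i\kappa_i = 0$ would make two lines parallel.
If $\s \ne -p$, exactly one of the two shifts coming from the first triad is nonzero.
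Then $\sum c_i \kappa_i = 0$ would put the corresponding point on the line of the second triad.
Both are impossible.

Hence $\|R\| \lesssim n^{-1/20}$, and (iii) follows.
\end{proof}

\subsection{Two identities for the model chain}

We now work with the self-similar version of \eqref{chain}.
In this subsection, all constants are independent of $\rho$.
The variables are $x_j = (a_j, b_j) \in \mathbb{C}^2$, $j \in \Z$.
Define
\begin{align*}
X_j &= -i a_{j-1} b_j \partial_{a_j} + i(1-\eps) a_{j-1} \cj{a_j}\, \partial_{\cj{b_j}}
+ i \eps\, b_j \cj{a_j}\, \partial_{\cj{a_{j-1}}}, \\
Z_j &= i \big(b_j \partial_{b_j} - \cj{b_j} \partial_{\cj{b_j}}\big), \qquad
\Theta_j = i \big(a_j \partial_{a_j} - \cj{a_j} \partial_{\cj{a_j}}\big),
\end{align*}
and let $\cj X_j$ be the conjugate of $X_j$.
The generator of the model is
\[
\cD = \sum_j \rho^j \big(X_j + \cj X_j + \Delta Z_j\big), \qquad \Delta = (1-\al)(1-\eps) \le 3\eps.
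\]
We denote by $\cD_k$ the sum over $j \le k$.

A function has {\it level} $\le k$ if it depends on finitely many $x_j$, all with $j \le k$.
It is {\it gauge invariant} if it is annihilated by every $\Theta_j + Z_j - Z_{j+1}$.
All functions in this section are gauge invariant, and $X_j, \cj X_j, Z_j$ preserve this property.
The {\it $Z_j$-mean} is the average over the rotations of $b_j$.
If $R$ has $Z_j$-mean 0, then $R = Z_j V$ with $V = \frac1{2\pi} \int_0^{2\pi} (\theta - \pi) e^{\theta Z_j} R\, d\theta$.
Note that $[Z_j, X_j] = iX_j$, and $[Z_j, X_r] = 0$ for $r \ne j$.

Set
\begin{gather*}
T_j = a_{j-1} b_j \cj{a_j}, \qquad N_j = |a_j|^2, \qquad I_j = \frac{|b_j|^2}{1-\eps}, \\
m_j = N_j + I_j, \qquad s_j = N_j - I_j, \qquad C_j = N_{j-1} s_j + \eps I_j N_j.
\end{gather*}
We call $N_j$ and $I_j$ the actions.
A direct computation gives
\begin{equation} \label{table}
\begin{gathered}
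X_j N_j = -iT_j, \qquad X_j I_j = iT_j, \qquad X_j N_{j-1} = i\eps T_j, \\
X_j T_j = 0, \qquad X_j \cj{T_j} = i(1-\eps) C_j.
\end{gathered}
\end{equation}
In particular, $\cD$ conserves $Q_j = m_j - \eps I_{j+1}$, and hence also, for $i < r$,
\begin{equation} \label{D}
D_{i,r} = \sum_{i \le l < r} \eps^{l-i} Q_l = I_i + \sum_{i \le l < r} \eps^{l-i} N_l - \eps^{r-i} I_r.
\end{equation}
Evaluating on the coordinates, we also find
\begin{align*}
i[\cj X_{j+1}, X_{j+1}] = {}& -\eps(1-\eps) s_{j+1} \Theta_j - (1-\eps)(N_j + \eps I_{j+1}) \Theta_{j+1} \\
& + (1-\eps)(N_j - \eps N_{j+1}) Z_{j+1}.
\end{align*}
On gauge invariant functions, this becomes
\begin{equation} \label{comm}
\eps(1-\eps) s_{j+1} Z_j = i[\cj X_{j+1}, X_{j+1}] + c_1 Z_{j+1} + c_2 Z_{j+2},
\end{equation}
where $c_1, c_2$ are linear in $N_j, N_{j+1}, I_{j+1}$, with bounded coefficients.

The first identity is the source of the gain.
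It moves an error up by two levels at the cost of a single factor $\rho$.

\begin{lemma} \label{LEM:step1}
Let $V$ have level $\le j$.
Dropping the index $j+1$ from $X, T, s, m$, let
\[ f = \frac{\rho^{-j}}{(1-\eps) m^2} \Big( 6 (T + \cj T) V + i s (X - \cj X) V \Big). \]
Then $Z_j V = \cD f + R_{j+1} + R_{j+2}$, where $R_r$ has level $\le r$ and $Z_r$-mean 0.
The function $f$ has $Z_{j+1}$-mean 0.
Moreover, $\rho^j f$, $R_{j+1}$ and $\eps R_{j+2}$ are sums of boundedly many terms.
Each term is obtained from $V$ by boundedly many of the following operations:
multiplication by a bounded constant, by $m^{-1}$, or by a coordinate of level $j$, $j+1$ or $j+2$;
differentiation in such a coordinate; and application of $\rho^{-j} \cD_j$.
\end{lemma}

\begin{proof}
Since $V$ has level $\le j$, we have $XV = i \eps\, b_{j+1} \cj{a_{j+1}}\, \partial_{\cj{a_j}} V$ and $\Theta_j V = -Z_j V$.
Therefore, with $N = N_{j+1}$ and $I = I_{j+1}$,
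\[
\cj T X V + T \cj X V = \eps(1-\eps) N I Z_j V, \qquad
i[\cj X, X] V = \eps(1-\eps) s Z_j V.
\]
By \eqref{table}, $X + \cj X$ annihilates $m$ and $T + \cj T$, and $Xs = -2iT$.
Thus the $Z_{j+1}$-mean of $(X + \cj X)\big(6(T + \cj T)V + is(X - \cj X)V\big)$ is
\[
(6 - 2)(\cj T X V + T \cj X V) + is[\cj X, X]V
= \eps(1-\eps)(4NI + s^2) Z_j V = \eps(1-\eps) m^2 Z_j V.
\]
So the $Z_{j+1}$-mean of $\rho^{j+1}(X + \cj X) f$ is $Z_j V$.
The function $f$ has degree $\pm 1$ under the rotations of $b_{j+1}$,
and so do $\cD_j f$ and $Z_{j+1} f$.
We can therefore take
\[ R_{j+1} = Z_j V - \cD_{j+1} f, \qquad R_{j+2} = -\rho^{j+2} (X_{j+2} + \cj X_{j+2}) f. \]
Every term of $(X + \cj X) f$ contains $XV$ or $\cj X V$, and hence a factor $\eps$.
Also $\Delta \le 3\eps$, and $X_{j+2}$ acts on $f$ only through its term with the factor $\eps$.
This gives the last assertion.
\end{proof}

Lemma \ref{LEM:step1} is of no use when $m_{j+1}$ can vanish, and this may happen if $Q_{j+1} \le 0$.
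The second identity covers this case, with no gain.
For $j < k$, let
\[
w_j = s_{j+1}, \qquad
w_r = C_r \prod_{j+2 \le i < r} (N_{i-1} + \eps I_i) \quad (j < r \le k), \qquad
\Sigma = \sum_{r=j}^k w_r^2.
\]

\begin{lemma} \label{LEM:step2}
Let $j < k$, $\ell = k + 1 - j$, and let $V$ have level $\le k$.

\noi
\textup{(i)} Where $\Sigma \ne 0$, we have $Z_j V = \cD f + \sum_{r=j+1}^{k+1} R_r$.
Here $R_r$ has $Z_r$-mean 0 and level $\le \max(k,r)$.
The function $f$ has level $\le k$, and it is a sum of terms of $Z_r$-mean 0 with $j < r \le k$.
Moreover, $\rho^j f$ and $R_r$ are sums of at most $C^\ell$ terms.
Each term is obtained from $V$ by at most $C\ell$ of the following operations:
multiplication by a bounded constant, by $\rho$, by $\Sigma^{-1}$, by some $w_r$,
or by an action of level between $j$ and $k$;
application of $X_r$, $\cj X_r$ or $Z_r$ with $j < r \le k+1$;
and application of $\rho^{-j} \cD_k$.

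\noi
\textup{(ii)} Let $W \ge 2$.
Suppose that $m_i \le W$ for $j \le i \le k$,
that $|D_{j+1,r}| \ge W^{-1}$ for $j+2 \le r \le k$,
and that $D_{j+1,k+1} \ge W^{-1}$.
Then $\Sigma \ge (\rho W)^{-C\ell}$.
\end{lemma}

\begin{proof}
(i) Call a $Z_j$-invariant function $w$ admissible if, for every $V$ of level $\le k$,
$w Z_j V$ is a sum of terms $X_r V'$, $\cj X_r V'$ and $Z_r V'$ with $j < r \le k$ and $V'$ of level $\le k$.
By \eqref{comm}, $s_{j+1}$ is admissible.
If $w$ is admissible and $j < r \le k$, then so are $X_r w$ and $\cj X_r w$, because
\[ (X_r w) Z_j V = X_r (w Z_j V) - w Z_j (X_r V). \]
By \eqref{table},
\begin{gather*}
\cj X_{j+1} X_{j+1} s_{j+1} = -2(1-\eps) w_{j+1}, \qquad
\cj X_{j+2} X_{j+2} s_{j+1} = \eps(1-\eps) w_{j+2}, \\
\cj X_{r+1} X_{r+1} w_r = \eps(1-\eps) w_{r+1} \quad (r \ge j+2).
\end{gather*}
So every $w_r$ is admissible, by at most $2\ell$ applications of the above rule.
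Now write $Z_j V = \sum_r w_r Z_j (w_r V/\Sigma)$.
In each resulting term, we replace an outermost $X_r$ by means of
\[ 2 \rho^r X_r = -[Z_r, [Z_r, \cD_k]] - i[Z_r, \cD_k], \]
and an outermost $\cj X_r$ by the conjugate formula.
Expanding the commutators leaves terms of the form $\cD_k Z_r V'$ and $Z_r V'$.
The former define $f$, and the latter define $R_r$ for $r \le k$.
Finally, we set $R_{k+1} = (\cD_k - \cD) f = -\rho^{k+1}(X_{k+1} + \cj X_{k+1}) f$.
The operations can be counted directly from this construction.

(ii) We may assume $\theta := \Sigma^{1/2} \le 1$.
From $|s_{j+1}|, |C_{j+1}| \le \theta$, we obtain $m_{j+1}^2 \lesssim \rho W \theta$.
Let $S_r = I_{j+1} + N_{j+1} + \dots + N_r$, so that $S_{j+1} = m_{j+1}$.
Suppose that $S_{r-1} \le (2W)^{-1}$ for some $r$ with $j+2 \le r \le k$.
By \eqref{D} and the lower bounds on $|D_{j+1,i}|$, we have $\eps I_i \ge (2W)^{-1}$ for $j+2 \le i \le r$.
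Hence $|C_r| \le (2W)^\ell \theta$, and by the definition of $C_r$,
\[ N_r \le 2W \big( (2W)^\ell \theta + W S_{r-1} \big). \]
On the other hand, $S_k \ge D_{j+1,k+1} \ge W^{-1}$.
At the first $r$ with $S_r > (2W)^{-1}$, iteration gives $(2W)^{-1} \le W^{C\ell} (\rho\theta)^{1/2}$.
This proves (ii).
\end{proof}

\subsection{The iteration}

Let $a_j, b_j$, $j \in \Z$, be independent standard complex Gaussians, and let $q = (Q_j)_{j \in \Z}$.
The following stationary sequences are functions of $q$, and they will bound the cost of each step.
Let
\[ W_j = 2 + \sum_{l \ge j} \eps^{l-j} |q_l| + \sup_{r > j} |D_{j,r}|^{-1}. \]
Call $r$ a {\it strong record} if $D_{i,r} > 0$ for all $i < r$.
Let $\ell_j$ be the least $\ell \ge 2$ such that $j + \ell$ is a strong record.
Let $\beta_j = 0$ if both $j+1$ and $j+2$ are strong records, and $\beta_j = 1$ otherwise.
With a large absolute constant $C_0$, set
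\begin{gather*}
H_j = \Big( \rho^{\beta_j} \prod_{i=j}^{j+\ell_j} W_i \Big)^{C_0 \ell_j}, \qquad
\zeta_i^{-1} = \max \{ H_j : j \le i \le j + \ell_j \}, \\
\Gamma_j = \Big( \ell_j \sum_{i \le j + \ell_j} 2^{i-j} \zeta_i^{-2} \Big)^{C_0 \ell_j}.
\end{gather*}

\begin{lemma} \label{LEM:moments}
All moments of $\ell_j$, $\log \zeta_j^{-1}$ and $\log \Gamma_j$ are bounded uniformly in $\rho$.
\end{lemma}

\begin{proof}
By \eqref{D}, $D_{i,r} \le 0$ implies $I_i \le \eps^{r-i} I_r$, which has probability at most $\eps^{r-i}$.
So $\PP(\beta_j = 1) \lesssim \eps$, and the moments of $\beta_j \log\rho$ are uniformly bounded.
We have $D_{i',r} = D_{i',i} + \eps^{i-i'} D_{i,r}$ for $i' < i < r$.
Therefore, if none of $j+2, \dots, j+\ell$ is a strong record, then $D_{i,j+\ell} \le 0$ for some $i \le j+1$.
Thus $\PP(\ell_j > \ell) \lesssim \eps^{\ell-1}$.

Since $I_j$ has a bounded density, $\PP(|D_{j,r}| \le \dl) \lesssim \dl$.
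This event also requires $I_j \le 2\dl$ or $\eps^{r-j} I_r \ge \dl$.
Hence,
\[ \PP\Big( \inf_{r>j} |D_{j,r}| \le \dl \Big) \lesssim \dl + \sum_{r > j} \min(\dl, \eps^{r-j} \dl^{-1}) \lesssim \dl^{\frac12}. \]
So $\log W_j$ has uniformly bounded moments.
By H\"older's inequality and the exponential tail of $\ell_j$, so do $\log H_j$ and
$\log \zeta_i^{-1} \le \sum_j \ind_{0 \le i-j \le \ell_j} \log H_j$.
Finally,
\[ \log \Gamma_j \lesssim \ell_j \Big( \ell_j + \sum_{i \in \Z} \big(2 \log \zeta_i^{-1} - \tfrac12 |i-j|\big)_+ \Big), \]
and the last series converges in every $L^\kappa$, uniformly in $\rho$.
\end{proof}

Fix $\eta = \frac1{100}$.
By Lemma \ref{LEM:moments}, we can choose $\tau_0$ so that $\E \log (2\Gamma_0) < \eta \log \rho$ for $\tau \ge \tau_0$.
This is the only place where $\tau$ has to be large.
We now fix such a $\tau$, and let constants depend on it.
By the ergodic theorem and the Borel-Cantelli lemma,
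there are a compact set $\cK \subset \R^\Z$ with $\PP(q \in \cK) \ge \frac12$ and a constant $C$ such that,
for $q \in \cK$, $j \ge 0$ and $i \in \Z$,
\begin{equation} \label{K}
\prod_{l=0}^j 2\Gamma_l \le C \rho^{\eta j}, \qquad
\ell_j \le C + \eta j, \qquad
W_i \le \zeta_i^{-1} \le C \rho^{\eta |i|}.
\end{equation}
Put $\dl_i = c \rho^{-\eta|i|}$, with $c$ so small that $\dl_i \le \zeta_i/100$ on $\cK$.

Let $L \ge 2$ be an integer.
For $q \in \cK$, let $\mathcal X(q)$ be the set of configurations $x$ such that
\[
x_i = 0 \ \ (i < -L), \qquad |Q_i(x) - q_i| \le 4\dl_i \ \ (i \ge -L), \qquad \lim_{i \to \infty} \eps^i I_i = 0.
\]
By \eqref{D}, every $x \in \mathcal X(q)$ satisfies
\begin{equation} \label{onX}
m_i \le W_i, \qquad |D_{i,r}(x) - D_{i,r}(q)| \le 8\dl_i \le (2W_i)^{-1} \qquad (-L \le i < r).
\end{equation}
Regard $x_i$ as a point of $\R^4 \subset \mathbb{C}^4$.
Let $\cV(q)$ be the set of all $x + \xi$ with $x \in \mathcal X(q)$, $\xi_i \in \mathbb{C}^4$ and $|\xi_i| < \zeta_i/2$.
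Call $r \ge 1$ a {\it record} if $D_{i,r}(q) > 0$ for $1 \le i < r$.
Every strong record $r \geq 1$ is a record.

\begin{proposition} \label{PROP:series}
Let $F = \RE T_0$.
For $q \in \cK$, there are gauge invariant rational functions $f_j$, $j \ge 0$,
and $R_{J,r}$, $1 \le J \le r \le (1+\eta)J + C$, such that
\begin{equation} \label{series}
\cD \Big( F - \sum_{j < J} f_j \Big) = -F + \sum_r R_{J,r}.
\end{equation}
They have the following properties, with constants independent of $q$ and $L$.

\noi
\textup{(i)} $R_{J,r}$ has $Z_r$-mean 0.
The function $f_j$ has level $\le (1+\eta)j + C$, and it is a finite sum of terms of $Z_r$-mean 0 with $r \ge 1$.

\noi
\textup{(ii)} They are holomorphic on $\cV(q)$, where
$|f_j| \lesssim \rho^{-(\frac12 - \eta)j}$ and $|R_{J,r}| \lesssim \rho^{(\frac12 + \eta) r}$.

\noi
\textup{(iii)} $f_j$ and $R_{j+1,r}$ depend on $q$ only through its records up to $(1+\eta)j + C$.
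\end{proposition}

\begin{proof}
For $j \ge -1$, let $k(j)$ be the least $k \ge j+1$ such that $k+1$ is a record.
Then $k(j)$ is nondecreasing, $k(-1) = 0$, and $k(j) + 1 \le j + \ell_j$ for $j \geq 0$.
We construct the functions by induction on $J$, in such a way that $R_{J,r}$ has level $\le k(r-1)$.
For $J = 0$, we use $(X_0 + \cj X_0) F = 0$.
Then \eqref{series} holds with $R_{0,0} = F + \cD_0 F$ and $R_{0,1} = \rho (X_1 + \cj X_1) F$.

At step $j$, write $R_{j,j} = Z_j V$.
If $j+1$ and $j+2$ are both records, then $V$ has level $\le j$, and we apply Lemma \ref{LEM:step1}.
Otherwise $\beta_j = 1$, and we apply Lemma \ref{LEM:step2} with $k = k(j)$.
In both cases, we take $f_j = f$ and $R_{j+1,r} = R_{j,r} + R_r$ for $r > j$.
The condition on the levels is preserved, and (i) and (iii) follow from \eqref{K}.

For (ii), let $\cV_j \supset \cV(q)$ be defined like $\cV(q)$, but with the radii
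\[ \zeta_i \Big( 1 - \frac18 \sum_{0 \le j' < j} 2^{-|i-j'|} \Big) \geq \frac{\zeta_i}{2}. \]
Let $\|\cdot\|_j$ be the supremum over $\cV_j$.
These sets are invariant under the rotations of $b_j$, so $\|V\|_j \le \pi \|R_{j,j}\|_j$.

We first check the denominators.
In the first case, $m_{j+1} \ge D_{j+1,j+2} \ge (2W_{j+1})^{-1}$ on $\mathcal X(q)$, by \eqref{onX}.
In the second case, Lemma \ref{LEM:step2} (ii) applies on $\mathcal X(q)$ with $W = 2\prod_{i=j}^{j+\ell_j} W_i$.
The radii at the levels $j \le i \le j + \ell_j$ are at most $H_j^{-1}$.
If $C_0$ is large, the denominator therefore has modulus at least $H_j^{-1}$ on all of $\cV_j$.
Likewise, every multiplier listed in the relevant lemma is bounded by $H_j$.
(The multiplier $\rho$ occurs only when $\beta_j = 1$.)

In passing from $\cV_j$ to $\cV_{j+1}$, we give up $2^{-|i-j|}\zeta_i/8$ of the radius at level $i$.
We divide this evenly among the at most $C\ell_j$ operations.
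By Cauchy's estimate, a derivative at level $i$ then costs $C \ell_j 2^{|i-j|} \zeta_i^{-1}$.
In $\rho^{-j} \cD_k$, such a derivative has a coefficient of size at most
$C\rho^{i-j} (W_{i-1} + W_i + W_{i+1})$.
For $i \le j$, we use $\rho^{i-j} 2^{j-i} \le 2^{i-j}$.
Thus each operation costs at most a fixed power of $\ell_j \sum_{i \le j+\ell_j} 2^{i-j} \zeta_i^{-2}$.
Altogether, for $C_0$ large and independent of $\rho$,
\[
\rho^j \|f_j\|_{j+1} + \sum_{r > j} \rho^{-\frac{r-j}2} \|R_r\|_{j+1} \le \Gamma_j \|R_{j,j}\|_j.
\]
In the first case, the weight $\rho^{-1}$ of $R_{j+2}$ exactly compensates the factor $\rho$ in Lemma \ref{LEM:step1}.

It follows that $\sum_r \rho^{-r/2} \|R_{j,r}\|_j$ grows at most by the factor $2\Gamma_j$ at step $j$.
Now (ii) follows from \eqref{K}.
\end{proof}

Since $\cD$, $Z_r$ and $F$ are real, we may take real parts and assume that $f_j$ and $R_{J,r}$ are real on real configurations.

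\section{Proof of Theorem \ref{THM:main}}

We include in $\cY$ all the variables of Lemma \ref{LEM:chainNF},
and we take $\PP^*$ and $\cU$ from Proposition \ref{PROP:crit}.
Our task is to show that $\mu(\cU) = 0$.

Fix $L \ge 2$ and a large integer $l_0$.
Let $\ld = \rho^{l_0}/(\rho - \eps)$ and $n_j = \nu_{l_0 + j} = \ld \rho^j + O(1)$.
For $j \ge -L$, put
\[ x_j = (a_{l_0+j}, b_{l_0+j}), \qquad y_j = (\wt a_{l_0+j}, \wt b_{l_0+j}), \qquad \wt q_j = \wt Q_{l_0+j}. \]
For $j < -L$, put $x_j = y_j = 0$.
Constants do not depend on $L$ and $\ld$ unless we say so,
and $o(1)$ refers to $\ld \to \infty$ with $L$ fixed.

On gauge invariant functions, the linear flow acts as $\sum_j (1-\al)(n_j - n_{j-1}) Z_j$, by \eqref{pell}.
Hence \eqref{chain} and Lemma \ref{LEM:chainNF} give, for a smooth gauge invariant function $H$ of finite level,
\begin{equation} \label{transfer}
\cL [H(y)] = \ld (\cD H)(y) + \sum_i \nabla_{i} H(y) \cdot e_i.
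\end{equation}
Here $e_i = \cO(n_i^{1/3})$ for $i > -L$,
$e_i = \cO(\ld \rho^{-L})$ for $i = -L, -L-1$,
and $e_i = 0$ for $i < -L-1$.
We also have
\begin{equation} \label{close}
y_i - x_i, \quad \wt q_i - Q_i(x), \quad \wt q_i - Q_i(y) = \cO(n_i^{-\frac45}) \qquad (i \ge -L).
\end{equation}

\noi
$\bullet$ {\bf PART 1:} The cutoff.
Let $0 \le \psi \le 1$ be smooth, equal to 1 on $[-\frac12, \frac12]$ and supported in $[-1,1]$.
Define
\begin{gather*}
\dist(\wt q, \cK) = \inf_{q \in \cK} \sup_{i \ge -L} \frac{|\wt q_i - q_i|}{\dl_i}, \\
\chi(\wt q, y) = \psi\big(\dist(\wt q, \cK)\big) \prod_{i \ge -L} \psi\Big( \frac{Q_i(y) - \wt q_i}{\dl_i} \Big).
\end{gather*}
All configurations below satisfy $\eps^i I_i \to 0$ almost surely.
Thus, on the support of $\chi$, we have $y \in \mathcal X(q)$ for any $q \in \cK$ within distance 1 of $\wt q$.
By the estimate in \eqref{onX}, points of $\cK$ at distance at most 4 from each other have the same records.
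So the functions $f_j$ and $R_{J,r}$ of Proposition \ref{PROP:series} are unambiguously determined by $\wt q$.

Let $H$ be one of these functions, or $F$, and let $\|H\|_\infty$ be its bound on the sets $\cV(q)$.
Then,
\begin{equation} \label{Lip}
|(\chi H)(\wt q, y) - (\chi H)(\wt q\,', y')| \lesssim
\|H\|_\infty \sum_{i \ge -L} \rho^{2\eta|i|} \big( |\wt q_i - \wt q_i^{\,\prime}| + |y_i - y_i'| \big).
\end{equation}
This is trivial unless the sum is small.
If it is small, it follows from \eqref{K}, \eqref{onX} and Cauchy's estimate.

Next, we compute the weak derivative of $\chi = \chi(\wt q, y)$.
We truncate the supremum and the product at a finite $i$, and mollify the first factor.
This gives elements of $\cC$ which converge boundedly to $\chi$, since $\cK$ is compact.
Their derivatives are dominated by
\[
G = C \sum_{i \ge -L} \dl_i^{-1} \Big( |\cL \wt q_i| + \ind_{|Q_i(y) - \wt q_i| \ge \dl_i/2}\, |\cL [Q_i(y)]| \Big).
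\]
We have $\dl_i^{-1} \lesssim_L n_i^\eta$ and $\cL[Q_i(y)] = \cO(n_i)$.
By \eqref{close}, the event in the indicator has probability smaller than any power of $n_i$.
By Lemma \ref{LEM:chainNF} (iii) and $\eta < \frac1{20}$, we obtain $\|G\| = o(1)$.
Passing to a weak limit, we find that $\chi$ has a weak derivative $g_\chi$ with $|g_\chi| \le G$.
It vanishes unless $\dist(\wt q, \cK) \le 1$ and $|Q_i(y) - \wt q_i| \le \dl_i$ for all $i$.

\medskip
\noi
$\bullet$ {\bf PART 2:} The function $h$.
Let $f^J = F - \sum_{j<J} f_j$ and $h_J = \chi f^J(y)$.
By Proposition \ref{PROP:series} (ii), $h_J$ converges uniformly to a function $h = \chi f(y)$, with $|h| \lesssim 1$.

For fixed $J$, split $\cK$ into finitely many pieces according to the records which determine $f^J$.
The cutoffs of these pieces have disjoint supports, and Part 1 applies to each of them.
On each support, $f^J(y)$ is a fixed rational function, which agrees near that support with an element of $\cC$.
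By the product rule, \eqref{transfer} and \eqref{series}, the weak derivative of $h_J$ is
\begin{equation} \label{hJ}
-\ld \chi F(y) + \ld \sum_r \chi R_{J,r}(y) + e^J, \qquad
e^J = g_\chi f^J + \chi \sum_i \nabla_i f^J \cdot e_i.
\end{equation}
By Cauchy's estimate, $|\nabla_i f_j| \lesssim \rho^{\eta|i| - (\frac12 - \eta) j}$,
and this vanishes for $i > (1+\eta)j + C$.
Since $(\frac13 + \eta)(1+\eta) < \frac12 - \eta$, the errors $e^J$ converge in $L^1$ to a limit $e$ with
\begin{equation} \label{e}
\|e\|_{L^1} \lesssim o(1) + \ld^{\frac13} + \ld \rho^{-\frac L2}.
\end{equation}

We claim that $\sum_r \E[\chi R_{J,r}(y) \varphi] \to 0$ as $J \to \infty$, for each $\varphi \in \cC$.
Here the constants may depend on $\varphi$, $L$ and $\ld$.
Let $\mathsf R_\theta$ multiply the Fourier coefficient $b_{l_0+r}$ by $e^{i\theta}$.
This map preserves $\mu$, and it does not change $\mathsf Q_l$.
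By Lemma \ref{LEM:chainNF} (i),
\[
\wt q_i \circ \mathsf R_\theta - \wt q_i, \quad
y_i \circ \mathsf R_\theta - (e^{\theta Z_r} y)_i = \cO\big(n_{\max(i,r)}^{-4/5}\big),
\]
where $e^{\theta Z_r}y$ is $y$ with its coordinate $b_r$ rotated by $\theta$.
By Proposition \ref{PROP:NF}, we also have $\varphi \circ \mathsf R_\theta - \varphi = \cO(n_r^{-4/5})$ for large $r$.
We change variables by $\mathsf R_\theta$ and use \eqref{Lip}.
This gives
\[
\E\big[(\chi R_{J,r})(\wt q, y)\, \varphi\big]
= \E\big[(\chi R_{J,r})(\wt q, e^{\theta Z_r} y)\, \varphi\big] + O\big(\rho^{(\frac12 + 3\eta - \frac45) r}\big).
\]
The first term on the right has average 0 in $\theta$,
because $\chi$ is invariant under $Z_r$ and $R_{J,r}$ has $Z_r$-mean 0.
The claim follows on summing over $r \ge J$.

Letting $J \to \infty$ in \eqref{hJ}, we conclude that $h$ has the weak derivative
\[ g = -\ld \chi F(y) + e. \]

\noi
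$\bullet$ {\bf PART 3:} Conclusion.
By Proposition \ref{PROP:crit} and \eqref{e},
\begin{equation} \label{final}
\E\big[\ind_\cU\, (\chi f)(\wt q, y)\, (\chi F)(\wt q, y)\big] \le C\rho^{-\frac L2} + o(1).
\end{equation}
By \eqref{Lip} and \eqref{close}, we may replace $(\wt q, y)$ by $(Q(x), x)$, at a cost $o(1)$.
Then $\chi$ becomes $\chi_0 = \psi(\dist(Q(x), \cK))$.
The product $\chi_0^2 f F$ is uniformly bounded and depends only on frequencies $\gtrsim \ld\rho^{-L}$.
Since $\ind_\cU$ can be approximated in $L^1$ by functions of finitely many modes,
the left side of \eqref{final} equals
\[ \mu(\cU)\, \E[\chi_0^2\, f(x) F(x)] + o(1). \]
The functions $\chi_0$ and $F$, and the records, are invariant under $Z_r$ for $r \ge 1$.
So $\E[\chi_0^2 f_j F] = 0$ by Proposition \ref{PROP:series} (i), and
\[ \E[\chi_0^2 f F] = \E[\chi_0^2 F^2] \ge c_0 > 0. \]
Here $c_0$ is an absolute constant, because $\chi_0 = 1$ with probability at least $\frac12$
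and $F$ has a fixed law with no atom at 0.
Letting $\ld \to \infty$ and then $L \to \infty$, we obtain $\mu(\cU) = 0$.
Thus $\PP^*$ has the first property stated in Theorem \ref{THM:main}.

It remains to produce two different laws.
Choose $T$ so that, under $\PP^*$, the path on $[0,T]$ is not a function of $U(0)$.
The map $U(t,x) \mapsto U(T-t,-x)$ preserves \eqref{weak} and $\mu$.
It yields a white noise solution on $[0,T]$ whose path is not a function of $U(T)$.
Continue this solution by $\PP^*$, conditionally independently given $U(T)$, and call the resulting law $\PP$.

Given $U(T)$, the past is random with positive probability, and the future is random almost surely.
So there are functions $\varphi_-$ of the past and $\varphi_+$ of the future, bounded by 1 and with conditional mean 0 given $U(T)$,
whose product is not a.s.\ zero.
Then $(1 + \varphi_- \varphi_+) \PP$ differs from $\PP$, but it gives the same laws to the past and to the future.
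Hence both are white noise solutions.
This completes the proof. \qed

\end{document}
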